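\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Non-crossing graphs are the faces of a simple polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a set of $n$ points spanning the plane, $n_i$ of them interior
to its convex hull. We construct a simple polyhedron of dimension
$2n_i+n-3$ whose faces correspond exactly to the non-crossing graphs on
$\A$ that contain the hull edges. Its vertices are all the triangulations
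of $\A$, regular or not. This answers a question of Orden and Santos, who
realized these graphs as some of the faces of a polytope.

Adding one inequality for each non-extremal point gives a new realization
of their polytope of pseudo-triangulations, which projects onto the
secondary polytope of $\A$. The polyhedron of non-crossing graphs also
exists, as a locally finite one, for every compact orientable flat surface
whose cone angles are at least $\pi$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{The polyhedron of non-crossing graphs}
The non-crossing sets of diagonals of a convex polygon are the faces of the
associahedron. This paper extends that fact to arbitrary planar point sets.

Let $\A=\{p_1,\dots,p_n\}\subset\R^2$, not contained in a line, and let
$Q=\conv(\A)$. As in \cite{OS}, we write $n_v$ for the number of
\emph{extremal} points (vertices of $Q$), $n_s$ for the number of
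\emph{semi-interior} points (the other points in $\partial Q$), and $n_i$
for the number of \emph{interior} points. An \emph{edge} is a segment that
joins two points of $\A$ and contains no third one. It is a \emph{hull
edge} if it lies in $\partial Q$, and an \emph{interior edge} otherwise.

Orden and Santos \cite[Theorem 1.1]{OS} constructed a simple polytope
$Y_f(\A)$ of dimension $2n_i+n-3$, with a face $F$ of codimension
$n_i+n_s$, such that the non-crossing graphs containing the hull edges
correspond to the faces outside the star of $F$. They asked whether these
graphs form the \emph{entire} face poset of some polyhedron. They also
observed that deleting the facets through $F$ from $Y_f(\A)$ does not give
one, even for a quadrilateral with one interior point. We prove that the
answer to their question is yes.

\begin{theorem}\label{thm:main}
There is a simple polyhedron $P(\A)$ of dimension $2n_i+n-3$ whose poset of
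non-empty faces is opposite to the poset of non-crossing graphs on $\A$
containing all hull edges.

Its vertices are the triangulations of $\A$, its bounded edges are the
flips between them, and its bounded faces are the subdivisions of $Q$ into
strictly convex polygons with vertex set $\A$.
\end{theorem}

We add a few comments.
\begin{itemize}
\item[--] General position is not assumed. Triangulations use all the
points of $\A$, and a strictly convex polygon is one with all angles
smaller than $\pi$.
\item[--] The polyhedron is unbounded unless all points are extremal. This
is forced by the poset, since some triangulation then has an interior edge
that cannot be flipped.
\item[--] In terms of polytopes, the face $F$ in the theorem of Orden and
Santos can be replaced by a single facet (Corollary \ref{cor:facet}).
\item[--] The poset of all non-crossing graphs, with hull edges optional,
is realized by the product of $P(\A)$ and an orthant of dimension
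$n_v+n_s$.
\end{itemize}

As far as we know, the strongest earlier result for general point sets is
that of \cite{OS}. It implies that the simplicial complex of non-crossing
graphs is a shellable ball, a fact found again by Lubiw, Mas\'arov\'a and
Wagner \cite{LMW}. The dual \emph{flip complex} is studied in
\cite{LMW,WW}. Theorem \ref{thm:main} identifies it with the complex of
bounded faces of a polyhedron. For a simple polygon with no interior
points, Braun and Ehrenborg \cite{BE} determined the topology of the
complex of non-crossing diagonals, and Devadoss, Shah, Shao and Winston
\cite{DSSW} realized the flip complex by faces of a secondary polytope.
When there are interior points, the secondary polytope \cite{GKZ} has
vertices only for the regular triangulations.

The facets of $P(\A)$ can be written down explicitly. Choose the origin $O$
in the interior of $Q$ and on no line through two points of $\A$. Let
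$\det(p,q,r)$ be twice the signed area of the triangle $pqr$. As variables
take a velocity $v_k\in\R^2$ for each point, modulo infinitesimal rigid
motions, and a number $t_k$ for each interior point.

\begin{theorem}\label{thm:explicit}
$P(\A)$ is affinely isomorphic to the polyhedron defined by
\begin{equation}\label{eq:explicit}
\langle p_i-p_j,v_i-v_j\rangle+\sum_k|\det(p_i,p_j,p_k)|\,t_k
\ \ge\ \det(O,p_i,p_j)^2
\end{equation}
for all edges $p_ip_j$, with equality imposed for hull edges. The sum runs
over the interior points $p_k$ of $\A$ that lie in the triangle $Op_ip_j$.
\end{theorem}

For points in general position and $t=0$, these are the inequalities of the
polytope of pointed pseudo-triangulations of Rote, Santos and Streinu
\cite{RSS}. Orden and Santos added to them the term $-|p_i-p_j|(t_i+t_j)$,
which involves the end-points of the edge. Our term involves instead the
points between the edge and the origin.

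\subsection*{Pseudo-triangulations and the secondary polytope}
Following \cite{OS}, an interior point $p$ is \emph{pointed} in a graph if
its edges lie in a closed half-plane with $p$ on the boundary. A
semi-interior point is pointed if it is incident to no interior edge. A
\emph{marked non-crossing graph} is a non-crossing graph containing the
hull edges, together with a set of pointed non-extremal points, its
\emph{marks}. The maximal ones are the pseudo-triangulations with all their
pointed non-extremal points marked \cite[Section 5]{OS}.

\begin{theorem}\label{thm:marked}
There are affine functions $t_1,\dots,t_n$ on $P(\A)$ with the following
properties.
\begin{enumerate}
\item For every set $M$ of non-extremal points,
\[
P_M(\A):=P(\A)\cap\{t_k\ge0\text{ for all }p_k\in M\}
\]
is a simple polyhedron of dimension $2n_i+n-3$. Its poset of non-empty
faces is opposite to that of marked non-crossing graphs with marks in $M$.
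\item If $M$ consists of all non-extremal points, then $P_M(\A)$ is a
polytope $Y(\A)$, and $(t_1,\dots,t_n)$ maps it onto the secondary polytope
of $\A$.
\end{enumerate}
\end{theorem}

For interior points, $t_k$ is the variable in \eqref{eq:explicit}. The
polytope $Y(\A)$ has the same face poset as $Y_f(\A)$, and $F$ corresponds
to the graph with all marks and no interior edges. Thus Theorem
\ref{thm:marked} contains the theorem of Orden and Santos, which our proof
does not use. In the new realization, any subset of the facets through $F$
can be deleted without creating a new vertex.

\subsection*{Flat surfaces}
A \emph{flat surface} $(S,\A)$ is a compact connected orientable surface
$S$, possibly with boundary, obtained from finitely many Euclidean
triangles by gluing pairs of sides isometrically. Here $\A$ is the set of
images of the corners. An \emph{interior edge} is a straight segment with
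ends in $\A$, possibly equal, whose relative interior is embedded in
$S\setminus(\A\cup\partial S)$. There may be infinitely many. We call a
closed convex set a \emph{locally finite polyhedron} if its intersection
with every polytope is a polytope.

\begin{theorem}\label{thm:flat}
Let $(S,\A)$ be a flat surface with $n_i$ points of $\A$ in its interior
and $n_b$ on its boundary. Assume that the total angle at each interior
point is at least $\pi$. Then there is a simple, locally finite polyhedron
of dimension $3n_i+n_b-3\chi(S)$ whose poset of non-empty faces is opposite
to the poset of non-crossing sets of interior edges.
\end{theorem}

This covers polygons with holes, and all translation and half-translation
surfaces. For the latter, the poset is the \emph{saddle connection complex}
of \cite{DRT}. Connectivity of the flip graph of a flat surface was known
\cite{BS,ILTC,Tahar}. The secondary polyhedra of punctured Riemann surfaces
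in \cite{JLS} are different objects, which record weighted Delaunay
decompositions.

\subsection*{The method}
We write the integral of a piecewise affine function on $Q$ as a linear
combination of its values at the points and its creases along the edges.
The polyhedron $P(\A)$ is the set of all such integration formulas in which
every crease has a non-positive coefficient.

Several ingredients come from earlier work. Integrating lifted
triangulations is the idea behind the secondary polytope \cite{GKZ}.
Locally convex functions were related to pseudo-triangulations by
Aichholzer, Aurenhammer, Brass and Krasser \cite{AABK}, and to the polytope
of \cite{RSS} by Rote and Schulz \cite{RS}. The passage from creases to
stresses in Section \ref{sec:explicit} is the Maxwell--Cremona
correspondence.

\subsection*{Two open questions}
\begin{itemize}
\item Non-crossing graphs make sense for acyclic oriented matroids of rank
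three. Does Theorem \ref{thm:main} hold for the non-realizable ones?
\item Is the angle condition in Theorem \ref{thm:flat} necessary? We use it
only to exclude triangles with two sides glued to each other.
\end{itemize}

\section{The space of liftings of $\A$}\label{sec:liftings}

Let $E$ be the set of interior edges. From now on hull edges are left
implicit. So a \emph{non-crossing graph} is a subset of $E$ whose elements
have disjoint relative interiors, and a \emph{triangulation} is a maximal
one. By Euler's formula, every triangulation has $d:=2n_i+n-3$ elements.

Let $a=p_ip_j$ be an edge of a triangulation $T$, with adjacent triangles
$p_ip_jp_k$ and $p_ip_jp_l$. Their union is the \emph{quadrilateral of
$a$}. If it is strictly convex then $a$ is \emph{flippable}, and the flip
replaces $a$ by $p_kp_l$. Otherwise the quadrilateral has an angle of at
least $\pi$ at exactly one end of $a$, say $p_i$, and we say that $a$ is
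\emph{locked at $p_i$}. This happens if and only if $p_i$ is a convex
combination
\begin{equation}\label{eq:mu}
p_i=\mu_jp_j+\mu_kp_k+\mu_lp_l,\qquad \mu_j\ge0,\quad\mu_k,\mu_l>0.
\end{equation}

For an edge $e=p_ip_j$ put $\delta_e(y):=\frac12|\det(p_i,p_j,y)|$. This
is a convex function of $y$. If a function is continuous near a relative
interior point of $e$, and affine on each side of $e$, then near that point
it is an affine function plus a unique multiple of $\delta_e$.

\begin{definition}\label{def:lifting}
A \emph{lifting} is a continuous function $u\colon Q\to\R$ for which there
are numbers $w_e(u)$, $e\in E$, such that every $y\in Q\setminus\A$ has a
neighborhood in $Q$ on which
\[
u-\sum_{e\ni y}w_e(u)\,\delta_e
\]
is affine. We call $w_e(u)$ the \emph{crease} of $u$ along $e$, and denote
the vector space of liftings by $\LL$.
\end{definition}

Two distinct edges share at most one point, so the creases are determined
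by $u$ and are linear in $u$. Edges with non-zero creases may cross, but
each crease must be constant along its whole edge.

A continuous function that is affine on each triangle of a triangulation
$T$ is a lifting, with zero creases outside $T$. Let $h_{T,m}$ be the one
with value $1$ at $p_m$ and $0$ at the other points of $\A$. We write
$\mathbf e_m$ for the standard basis vectors of $\R^n$.

\begin{lemma}\label{lem:hat}
If $a\in T$ is locked at $p_i$ then, in the notation of \eqref{eq:mu}, the
vector $(w_a(h_{T,m}))_{m=1}^n$ is a positive multiple of
$-\mathbf e_i+\mu_j\mathbf e_j+\mu_k\mathbf e_k+\mu_l\mathbf e_l$.
\end{lemma}

\begin{proof}
The vector is supported on $\{i,j,k,l\}$. It is an affine dependence of
these four points, because affine functions have no creases. Such a
dependence is unique up to a scalar. The scalar is positive since
$w_a(h_{T,k})=1/|\det(p_i,p_j,p_k)|>0$.
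\end{proof}

The next lemma is the geometric core of the construction.

\begin{lemma}\label{lem:key}
Let $T$ be a triangulation and $e\in E\setminus T$. There is a lifting
$u=u_{T,e}$ such that:
\begin{enumerate}
\item $u$ vanishes on $\A$ and on $\partial Q$, $w_e(u)=1$, and all creases
outside $T\cup\{e\}$ are zero;
\item $\int_Qu<0$;
\item $w_a(u)\le0$ for every locked edge $a$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a triangle $\tau$ and a function $g$, let $I_\tau g$ be the affine
function that agrees with $g$ at the corners of $\tau$. On each triangle
$\tau$ of $T$ define
\[
u:=\begin{cases}
\delta_e-I_\tau\delta_e&\text{if $e$ meets the interior of $\tau$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the first case $e\cap\tau$ is a full chord of $\tau$, since the only
points of $\A$ in $\tau$ are its corners.

Let $a$ be a side of a triangle. If $e$ does not cross $a$, the formula
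gives zero on $a$. If $e$ crosses $a$, then it meets the interiors of both
adjacent triangles, and from both sides the formula gives $\delta_e$ minus
its linear interpolation along $a$. Hence $u$ is continuous, and it
vanishes on $\A$ and on $\partial Q$.

Let $y$ be in the relative interior of an edge $a\in T$. Near $y$, the
function $u$ (if $y\notin e$) or $u-\delta_e$ (if $y\in e$) is affine on
each side of $a$. So it equals an affine function plus $c(y)\delta_a$ for
some number $c(y)$. As $\delta_e$ is locally affine off the line of $e$,
the function $c$ is locally constant on $a$, also at a crossing with $e$.
Therefore it is constant, and $u$ is a lifting with the stated creases.

(2) Convexity of $\delta_e$ gives $u\le0$. By maximality of $T$, the edge
$e$ crosses an edge of $T$, and $u<0$ at the crossing.

(3) Let $a$ be locked at $p_i$, with quadrilateral $\sigma$, and use the
notation of \eqref{eq:mu}. Put $g:=u-w_a(u)\delta_a$. In the interior of
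$\sigma$ the only crease of $g$ is the positive one along $e$, so $g$ is
locally convex there. Being continuous, it is convex on every triangle
contained in $\sigma$.

The point $y:=(\mu_jp_j+\mu_lp_l)/(\mu_j+\mu_l)$ lies on the side
$p_jp_l$, and $p_i$ lies between $p_k$ and $y$. Thus the triangle
$p_jp_ky$ is the union of $p_ip_jp_k$ and $p_ip_jy$, and is contained in
$\sigma$. Convexity on $p_jp_ky$ and then on $p_ip_jp_l$ gives
\[
g(p_i)\le\mu_kg(p_k)+(\mu_j+\mu_l)g(y)
\le\mu_jg(p_j)+\mu_kg(p_k)+\mu_lg(p_l).
\]
Since $u$ vanishes at all four points and $\delta_a$ vanishes at $p_i$ and
$p_j$, this reads
\[
0\le-w_a(u)\bigl(\mu_k\delta_a(p_k)+\mu_l\delta_a(p_l)\bigr).
\]
The last factor is positive, so $w_a(u)\le0$.
\end{proof}

\begin{lemma}\label{lem:basis}
For every triangulation $T$ and every $u\in\LL$,
\[
u=\sum_{e\in E\setminus T}w_e(u)\,u_{T,e}+\sum_{k=1}^nu(p_k)\,h_{T,k}.
\]
\end{lemma}

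\begin{proof}
The difference of the two sides has no creases outside $T$, so it is affine
on each triangle of $T$. It also vanishes on $\A$, so it is zero.
\end{proof}

\section{The polyhedron of non-crossing graphs on $\A$}\label{sec:polyhedron}

\begin{definition}\label{def:P}
Let $Z$ be the affine space of all $(x,t)\in\R^E\times\R^n$ such that
\begin{equation}\label{eq:Z}
\sum_{k=1}^nu(p_k)\,t_k-\sum_{e\in E}w_e(u)\,x_e=6\int_Qu
\qquad\text{for all }u\in\LL.
\end{equation}
We define $P=P(\A):=\{(x,t)\in Z: x_e\ge0\text{ for all }e\in E\}$. An edge
$e$ is \emph{tight} at a point of $P$ if $x_e=0$ there.
\end{definition}

The factor $6$ only serves to clear denominators. Fix a triangulation $T$.
By Lemma \ref{lem:basis}, the system \eqref{eq:Z} is equivalent to its
instances $u=u_{T,e}$ and $u=h_{T,k}$, which are
\begin{align}
x_e&=-6\int_Qu_{T,e}-\sum_{a\in T}w_a(u_{T,e})\,x_a
&&(e\in E\setminus T),\label{eq:x}\\
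t_k&=6\int_Qh_{T,k}+\sum_{a\in T}w_a(h_{T,k})\,x_a
&&(k=1,\dots,n).\label{eq:t}
\end{align}
So $Z$ is non-empty and has dimension $d$, and $(x_a)_{a\in T}$ is a system
of affine coordinates on it, for every $T$. Let $z^T\in Z$ be the origin of
these coordinates.

\begin{lemma}\label{lem:local}
The point $z^T$ lies in $P$, and its tight edges are exactly those of $T$.
For $a\in T$, let $L$ be the line in $Z$ on which $x_b=0$ for all
$b\in T\setminus\{a\}$.
\begin{enumerate}
\item If $a$ is flippable and its flip produces $T'$, then $P\cap L$ is the
segment from $z^T$ to $z^{T'}$.
\item If $a$ is locked, then $P\cap L$ is the half-line $x_a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant terms in \eqref{eq:x} are positive by Lemma
\ref{lem:key}(2). This proves the first sentence.

In case (1), let $a'$ be the new edge. Both $z^T$ and $z^{T'}$ lie in
$P\cap L$. We have $x_a=0<x_{a'}$ at the first and $x_{a'}=0<x_a$ at the
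second. Hence the inequalities $x_a\ge0$ and $x_{a'}\ge0$ cut out of $L$
precisely the segment between them.

In case (2), Lemma \ref{lem:key}(3) and \eqref{eq:x} show that no $x_e$
decreases as $x_a$ increases along $L$.
\end{proof}

For a non-crossing graph $G$, let $P_G$ be the face of $P$ on which all
edges of $G$ are tight.

\begin{theorem}[The polyhedron of non-crossing graphs]\label{thm:P}
$P$ is a simple polyhedron of dimension $d$. The map $G\mapsto P_G$ is an
anti-isomorphism from the poset of non-crossing graphs to the poset of
non-empty faces of $P$, and $\dim P_G=d-|G|$. Moreover:
\begin{enumerate}
\item[(a)] The vertices of $P_G$ are the points $z^T$ with $T\supseteq G$.
\item[(b)] Its bounded edges are the flips between these triangulations.
\item[(c)] Its unbounded edges are the faces $P_{T\setminus\{a\}}$ with
$T\supseteq G$ and $a\in T\setminus G$ locked in $T$.
\end{enumerate}
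\end{theorem}

\begin{proof}
By Lemma \ref{lem:local}, near $z^T$ the polyhedron $P$ coincides with the
non-negative orthant in the coordinates $(x_a)_{a\in T}$. So $P$ has
dimension $d$, the point $z^T$ is a simple vertex, and the faces containing
it are the $P_G$ with $G\subseteq T$. Such a face has dimension $d-|G|$,
and $G$ is the set of edges that are tight on all of it.

The same lemma describes all $d$ edges of $P$ at $z^T$. Each of them is
unbounded or ends at some $z^{T'}$. The graph of vertices and bounded edges
of a polyhedron with a vertex is connected, so $P$ has no vertices other
than the $z^T$. Every non-empty face contains a vertex, and every
non-crossing graph is contained in a triangulation. All the assertions
follow.
\end{proof}

\begin{lemma}\label{lem:pointed}
A non-extremal point $p$ is pointed in a non-crossing graph $G$ if and only
if some triangulation $T\supseteq G$ has an edge $a\in T\setminus G$ locked
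at $p$.
\end{lemma}

\begin{proof}
If $a$ is locked at $p$, then removing it leaves an angle of at least $\pi$
at $p$ inside $Q$. So $p$ is pointed in $T\setminus\{a\}$, and hence in
$G$.

Conversely, let $p$ be pointed in $G$. There is an open half-plane $H$ with
$p$ on its boundary, contained in $Q$ near $p$, such that no edge of $G$
and no hull edge leaves $p$ into $H$. Choose $T\supseteq G$ so that the
degree of $p$ is as small as possible. Let $B$ consist of the corners of
the triangles of $T$ at $p$. These triangles have angles smaller than
$\pi$, so $B$ meets $H$. Therefore $\conv(B)$ has a vertex $q$ in $H$, and
$a:=pq$ belongs to $T\setminus G$.

The edge $a$ is not flippable, since its flip would lower the degree of
$p$. It is not locked at $q$, since all four corners of its quadrilateral
lie in $B$ and $q$ is a vertex of $\conv(B)$. So it is locked at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
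After Theorem \ref{thm:P}, only the bounded faces remain to be identified.
The face $P_G$ is bounded if and only if it has no unbounded edge. No edge
is ever locked at an extremal point. So, by Theorem \ref{thm:P}(c) and
Lemma \ref{lem:pointed}, $P_G$ is bounded if and only if no non-extremal
point is pointed in $G$. This says that no interior point is isolated and
that all angles inside $Q$ are smaller than $\pi$.
\end{proof}

\begin{corollary}\label{cor:facet}
If $\A$ has a non-extremal point, then there is a simple $d$-polytope with
a facet $F$ such that the poset of faces not contained in $F$ is opposite
to the poset of non-crossing graphs.
\end{corollary}

\begin{proof}
A non-extremal point is pointed in the empty graph, so $P$ is unbounded.
Intersect it with the half-space $\sum_ex_e\le C$, where $C$ exceeds the
value of this sum at every vertex. The result is bounded, because the $x_e$
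are non-negative and include a coordinate system. Take the new facet as
$F$.
\end{proof}

\section{The polyhedra of marked non-crossing graphs}\label{sec:marked}

The functions in Theorem \ref{thm:marked} are the coordinates $t_k$ of
$Z$. In this section we identify points of $\A$ with their indices. By
\eqref{eq:t},
\begin{equation}\label{eq:gkz}
t_k(z^T)=2\sum_{\tau\ni p_k}\area(\tau)>0,
\end{equation}
where $\tau$ runs over the triangles of $T$. The next two lemmas determine
which of the $t_k$ can vanish on a given face of $P$.

\begin{lemma}\label{lem:positive}
If $p_k$ is extremal, or is not pointed in $G$, then $t_k>0$ on $P_G$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:P}(c) and Lemma \ref{lem:pointed}, every unbounded edge
of $P_G$ comes from an edge locked at a point other than $p_k$. By
\eqref{eq:t} and Lemma \ref{lem:hat}, $t_k$ does not decrease along it.
Hence $t_k$ attains its minimum over $P_G$ at a vertex, where it is
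positive by \eqref{eq:gkz}.
\end{proof}

For the converse we solve a linear system of Tutte's barycentric type.
Similar systems are used in \cite{AABK} to lift pseudo-triangulations.

\begin{lemma}\label{lem:marks}
Let $K$ be a set of non-extremal points that are pointed in $G$. Then there
is a point in the relative interior of $P_G$ with $t_k=0$ for $k\in K$ and
$t_k>0$ for $k\notin K$. Moreover, the equations $t_k=0$, $k\in K$, are
independent on the affine hull of $P_G$.
\end{lemma}

\begin{proof}
For each $k\in K$, Lemma \ref{lem:pointed} gives an unbounded edge of $P_G$
that comes from an edge locked at $p_k$. By \eqref{eq:t} and Lemma
\ref{lem:hat}, its direction $r^k$ can be scaled to have $t$-part
$-\mathbf e_k+\sum_j\mu_{kj}\mathbf e_j$, where $p_k=\sum_j\mu_{kj}p_j$ is
a convex combination with $\mu_{kk}=0$.

Let $N:=(\mu_{kj})_{k,j\in K}$, a non-negative matrix with row sums at most
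one. Take a linear function on $\R^2$ that is injective on $\A$. For each
$k\in K$ there is a $j$ with $\mu_{kj}>0$ at which this function is larger
than at $k$. Repeating this step, we leave $K$ in at most $|K|$ steps. So
all row sums of $N^{|K|}$ are smaller than one. Consequently $I-N$ is
invertible, with non-negative inverse $\sum_{m\ge0}N^m$. Since $N-I$
records how the functions $t_j$, $j\in K$, vary in the directions $r^k$,
this proves the independence.

By \eqref{eq:gkz}, there is a point $z$ in the relative interior of $P_G$,
close to a vertex, at which all $t_j$ are positive. Define the non-negative
row vector $c:=(t_k(z))_{k\in K}\,(I-N)^{-1}$, and put
\[
z':=z+\sum_{k\in K}c_kr^k.
\]
The $r^k$ are recession directions of $P_G$, so $z'$ is in its relative
interior. The choice of $c$ gives $t_k(z')=0$ for $k\in K$. For
$j\notin K$ we have $t_j(z')\ge t_j(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
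(1) The non-empty faces of $P_M$ correspond, reversing inclusion, to the
sets of inequalities that are tight at its points. Write such a set as
$(G,K)$, with $G\subseteq E$ and $K\subseteq M$. Then $G$ is non-crossing
by Theorem \ref{thm:P}, and the points of $K$ are pointed in $G$ by Lemma
\ref{lem:positive}. Conversely, Lemma \ref{lem:marks} shows that every such
pair occurs, and that its face has dimension $d-|G|-|K|$. So $P_M$ is
simple of dimension $d$, with the stated face poset.

(2) For $\omega\in\R^n$, let $g_\omega$ be the largest convex function on
$Q$ with $g_\omega(p_k)\le\omega_k$ for all $k$. The secondary polytope
$\Sigma(\A)$ is the convex hull of the vectors
$(2\sum_\tau\area(\tau))_k$, where the sum is over the triangles with a
corner at $p_k$, for all triangulations of $Q$ with vertices in a subset of
$\A$. Its support function is known \cite[Chapter 7]{GKZ}:
\begin{equation}\label{eq:support}
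\min_{t\in\Sigma(\A)}\langle\omega,t\rangle=6\int_Qg_\omega.
\end{equation}

The domains of linearity of $g_\omega$ are convex polygons with vertices in
$\A$. The interior edges on their boundaries form a non-crossing graph
$G_\omega$. Thus $g_\omega$ is a lifting, with positive creases on
$G_\omega$ and zero creases elsewhere. A point with
$g_\omega(p_k)<\omega_k$ is not a vertex of any of these polygons, so it is
non-extremal and pointed in $G_\omega$. Let $K_\omega$ be the set of these
points.

All $t_k$ are non-negative on $Y=Y(\A)$, by definition for non-extremal
points and by Lemma \ref{lem:positive} for extremal ones. So for
$(x,t)\in Y$, equation \eqref{eq:Z} gives
\begin{equation}\label{eq:chain}
\langle\omega,t\rangle\ \ge\ \sum_kg_\omega(p_k)\,t_k
\ =\ 6\int_Qg_\omega+\sum_{e\in G_\omega}w_e(g_\omega)\,x_e
\ \ge\ 6\int_Qg_\omega.
\end{equation}
Equality holds throughout on the face of $(G_\omega,K_\omega)$, which is
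non-empty by part (1). Comparing with \eqref{eq:support} for all $\omega$,
we find that the image of $Y$ under $t$ is $\Sigma(\A)$.

In particular $t$ is bounded on $Y$. Given $e\in E$, let $\omega$ be $0$ at
the ends of $e$ and $1$ elsewhere. Then $g_\omega$ is non-negative and
vanishes exactly on $e$, so $e\in G_\omega$. Now \eqref{eq:chain} bounds
$x_e$ from above. Hence $Y$ is a polytope.
\end{proof}

\begin{example}
Let $\A$ consist of $(0,0)$, $(3,0)$, $(0,3)$ and $p_4=(1,1)$. There is one
triangulation, whose three interior edges $a,b,c$ are all locked at $p_4$.
So $P$ is the orthant $x_a,x_b,x_c\ge0$. Equation \eqref{eq:t} gives
$t_4=9-x_a-x_b-x_c$, and $Y$ is a tetrahedron. Its three new vertices are
the three pointed pseudo-triangulations.
\end{example}

\section{Explicit inequalities}\label{sec:explicit}

Let $O$ be as in the introduction, and let $J$ be the set of indices of
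interior points. Let $V$ be the space of pairs $(v,t)$, where
$v\in(\R^2)^n$ is taken modulo infinitesimal rigid motions and
$t\in\R^J$. Its dimension is $2n-3+n_i$. Let $\overline E$ be the set of
all edges, hull edges included.

For $e=p_ip_j\in\overline E$, let $\phi_e(y):=|\det(p_i,p_j,y)|$ if $y$
lies in the triangle $Op_ip_j$, and $\phi_e(y):=0$ otherwise. Then
$6\int\phi_e=\det(O,p_i,p_j)^2$. So \eqref{eq:explicit} says that
$s_e\ge0$, where
\[
s_e(v,t):=\langle p_i-p_j,v_i-v_j\rangle
+\sum_{k\in J}\phi_e(p_k)\,t_k-6\int\phi_e.
\]

If $u\in\LL$ vanishes on $\partial Q$, we extend it by zero to the plane.
No interior edge meets the relative interior of a hull edge, so the
extension has a constant crease $w_e(u)$ along each hull edge too.

\begin{lemma}\label{lem:maxwell}
If $u\in\LL$ vanishes on $\partial Q$, then for all $(v,t)\in V$,
\begin{equation}\label{eq:maxwell}
\sum_{e\in\overline E}w_e(u)\,s_e(v,t)=\sum_{k\in J}u(p_k)\,t_k-6\int_Qu.
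\end{equation}
\end{lemma}

\begin{proof}
Write $w_e$ or $w_{ij}$ for $w_e(u)$. Go counterclockwise around a small
circle centered at $p_i$. On crossing the edge $p_ip_j$, the gradient of
$u$ changes by $w_{ij}(p_j-p_i)$ rotated through $\pi/2$. These changes add
up to zero, so $\sum_jw_{ij}(p_j-p_i)=0$. Hence $v$ cancels from the left
side of \eqref{eq:maxwell}.

It now suffices to show that
\begin{equation}\label{eq:radial}
u(y)=\sum_{e\in\overline E}w_e\,\phi_e(y)
\end{equation}
for all $y\in\A$ and for almost all $y\in\R^2$. We prove it for each
$y\ne O$ such that $\{\rho y:\rho>1\}$ misses $\A$. By the choice of $O$,
this includes the points of $\A$.

The function $\rho\mapsto u(\rho y)$ is continuous and piecewise affine on
$[1,\infty)$, and vanishes for large $\rho$. So its value at $1$ is the
sum, over its breakpoints $\rho_0>1$, of $\rho_0-1$ times the jump in slope
at $\rho_0$. An edge $e=p_ip_j$ contains a point $\rho_0y$ with $\rho_0>1$
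exactly when $y$ lies in the triangle $Op_ip_j$ and not on $e$. In that
case $|\det(p_i,p_j,\rho y)|=c\,|\rho-\rho_0|$ for a constant $c$. So $e$
contributes $w_ec$ to the jump, and $w_ec(\rho_0-1)=w_e\phi_e(y)$ to the
sum. For all other edges $\phi_e(y)=0$. This proves \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Fix a triangulation $T$, and let $\overline T$ be $T$ together with the
hull edges. Then $|\overline T|=d+n_v+n_s=\dim V$. We claim that the affine
map $(s_a)_{a\in\overline T}\colon V\to\R^{\overline T}$ is bijective.

Suppose that $(v,t)$ is in the kernel of its linear part. The linear part
of \eqref{eq:maxwell} for $u=h_{T,k}$, $k\in J$, gives $t_k=0$. Then $v$
preserves the length of every edge of $\overline T$ to first order. So it
agrees with an infinitesimal rigid motion on each triangle. Adjacent
triangles share two points and therefore have the same motion. Hence
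$(v,t)=0$ in $V$, and the claim follows.

Let $V_0\subseteq V$ be the affine subspace where $s_e=0$ for all hull
edges. By the claim, $(s_a)_{a\in T}$ is a coordinate system on $V_0$. So
$x_a:=s_a$, for $a\in T$, defines an affine isomorphism $V_0\to Z$. On
$V_0$, the instances $u=u_{T,e}$ and $u=h_{T,k}$, $k\in J$, of
\eqref{eq:maxwell} are equations \eqref{eq:x} and \eqref{eq:t} with $s$ in
place of $x$. Thus the isomorphism identifies $s_e$ with $x_e$ for every
$e\in E$, and it preserves $t_k$ for every $k\in J$.
\end{proof}

\section{Points on a flat surface}\label{sec:flat}

Let $(S,\A)$ be as in Theorem \ref{thm:flat}, and let $E$ be its set of
interior edges. A \emph{triangulation} is a non-crossing subset of $E$ that
cuts $S$ into Euclidean triangles meeting $\A$ exactly in their corners. By
Euler's formula it has $d:=3n_i+n_b-3\chi(S)$ elements. We use two known
facts.
\begin{enumerate}
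\item[(F1)] Every flat surface has a triangulation with any prescribed
finite non-empty vertex set that contains the cone points and boundary
corners and meets each boundary component \cite[Section 2]{BS}. Applying
this to $S$ cut along a non-crossing set of edges, we see that every such
set extends to a triangulation.
\item[(F2)] For each $R$, only finitely many edges have length at most $R$
\cite{ILTC}; see also \cite[Section 2]{BS}.
\end{enumerate}

\subsection*{Liftings on a surface}
No triangle of a triangulation has two sides glued to each other. Indeed,
by orientability such a gluing would fix their common corner, which would
be an interior point of total angle smaller than $\pi$. So each $a\in T$ is
adjacent to two distinct triangles, and these unfold to a quadrilateral in
the plane. We define flippable and locked edges using this quadrilateral.
Its interior embeds in $S$, so a flip produces a triangulation.

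Near a relative interior point of an edge $e$ of length $|e|$, let
$\delta_e$ be $|e|/2$ times the distance to $e$. Define liftings as in
Definition \ref{def:lifting}, using local isometric charts and requiring
that only finitely many creases be non-zero. The functions $h_{T,k}$ are
defined as before.

The construction of $u_{T,e}$ needs one change, because $e$ may now cross a
triangle $\tau$ of $T$ in several chords, finitely many by compactness. Lay
$\tau$ in the plane. For each chord $\gamma$, let $\delta_\gamma$ be
$|e|/2$ times the distance to the line of $\gamma$, and put
\[
u_{T,e}:=\sum_\gamma(\delta_\gamma-I_\tau\delta_\gamma)\qquad\text{on }\tau.
\]
On a side of $\tau$, this is the piecewise affine function that vanishes at
both ends and whose slope jumps by $|e|\sin\theta$ wherever $e$ crosses the
side at angle $\theta$. This description does not depend on $\tau$, so
$u_{T,e}$ is continuous. The rest of the proof of Lemma \ref{lem:key} is
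unchanged, with part (3) carried out in the unfolded quadrilateral. So is
the proof of Lemma \ref{lem:basis}.

Define $Z$ and $P$ by Definition \ref{def:P}, integrating over $S$.
Equations \eqref{eq:x} and \eqref{eq:t} and Lemma \ref{lem:local} used only
Lemmas \ref{lem:key} and \ref{lem:basis}, so they remain valid. In
particular $\dim Z=d$. What is new is that $P$ may be defined by infinitely
many inequalities, and we must show that they do not accumulate on $P$.

\subsection*{Local finiteness}
We use an affine function with finitely many vertices below each level.
Functions that are proper in this sense are used in \cite{BS,ILTC} to prove
that the Delaunay flip algorithm terminates. Ours comes from the classical
lifting to a paraboloid.

\begin{lemma}\label{lem:proper}
There is an affine function $\ell$ on $Z$ such that:
\begin{enumerate}
\item $\ell$ increases strictly along each half-line of Lemma
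\ref{lem:local}(2);
\item for each $C$, only finitely many triangulations have $\ell(z^T)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(y):=|y|^2$ in an isometric chart. A change of chart alters $q$ by an
affine function. So $q_T:=I_\tau q-q$, on each triangle $\tau$ of $T$, is a
well-defined function on $S$. It is continuous and vanishes on $\A$. On the
unfolded quadrilateral of $a\in T$, the function $q_T+q$ is affine on both
triangles. Let $c_{T,a}$ be its crease along $a$, and put $c_{T,e}:=0$ for
$e\notin T$.

For two triangulations $T$ and $T'$, the quadratic terms cancel in
$q_T-q_{T'}$. So this is a lifting that vanishes on $\A$, with creases
$c_{T,e}-c_{T',e}$. Equation \eqref{eq:Z} for it says that the function
\[
\ell:=6\int_Sq_T+\sum_{a\in T}c_{T,a}\,x_a
\]
on $Z$ does not depend on $T$.

(1) Let $a$ be locked. By Lemma \ref{lem:hat}, applied to the four corners
of the unfolded quadrilateral, $c_{T,a}$ is a positive multiple of
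$\mu_jq(p_j)+\mu_kq(p_k)+\mu_lq(p_l)-q(p_i)$. This is positive because $q$
is strictly convex.

(2) On a triangle with corners $y_1,y_2,y_3$ and barycentric coordinates
$\beta_1,\beta_2,\beta_3$ we have
$I_\tau q-q=\sum_{i<j}\beta_i\beta_j|y_i-y_j|^2$. Each $\beta_i\beta_j$ has
integral $\area(\tau)/12$, so
\begin{equation}\label{eq:energy}
\ell(z^T)=\frac12\sum_\tau\area(\tau)\sum_{b\text{ side of }\tau}|b|^2.
\end{equation}

Suppose that $\ell(z^{T_m})$ is bounded for distinct triangulations
$T_1,T_2,\dots$. They all have $d$ edges. Passing to a subsequence, we may
assume that they all contain a set $G$, and that every edge outside $G$
belongs to finitely many of them. Then $T_m\setminus G$ is non-empty and,
by (F2), the length $R_m$ of its shortest edge tends to infinity.

Cut $S$ along $G$, and let $\alpha>0$ be the smallest area of a resulting
piece. A piece that contains an edge of $T_m\setminus G$ is a union of
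triangles of $T_m$. Each of them has a side in $T_m\setminus G$, since
otherwise it would be a piece by itself. So \eqref{eq:energy} gives
$\ell(z^{T_m})\ge\alpha R_m^2/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By Lemma \ref{lem:proper}(2), some triangulation $T_0$ minimizes
$\ell(z^T)$. Fix $C>\ell(z^{T_0})$, and let $\mathcal T_C$ be the finite
set of triangulations with $\ell(z^T)\le C$. Let $E'\subseteq E$ be any
finite set that contains the edges of these triangulations and of their
neighbors under flips. Consider the ordinary polyhedron
\[
P':=\{z\in Z:x_e\ge0\text{ for all }e\in E'\}\supseteq P.
\]
For $T\in\mathcal T_C$, Lemma \ref{lem:local} and its proof show that $z^T$
is a simple vertex of $P'$, and that the edges of $P'$ at $z^T$ are the
segments and half-lines described there. In particular they lie in $P$.

The function $\ell$ does not decrease along any edge at $z^{T_0}$, so it
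attains its minimum over $P'$ there. Every vertex of $P'$ is therefore
joined to $z^{T_0}$ by a path of edges along which $\ell$ does not
increase. Following such a path backwards, we see that each vertex of $P'$
with $\ell\le C$ is a $z^T$ with $T\in\mathcal T_C$.

By Lemma \ref{lem:proper}(1), the face of $P'$ minimizing $\ell$ has no
unbounded edge. So it is bounded, and hence $P'\cap\{\ell\le C\}$ is a
polytope. Each vertex of this polytope is a vertex of $P'$ with
$\ell\le C$, or lies on an edge of $P'$ at such a vertex. In both cases it
belongs to $P$. We conclude that
\[
P\cap\{\ell\le C\}=P'\cap\{\ell\le C\}.
\]
As $C$ can be arbitrarily large, $P$ is a locally finite polyhedron. Near
each of its points it is defined by finitely many of the inequalities
$x_e\ge0$, so its faces correspond to the sets of tight edges at its
points.

Let $z\in P$ and take $C>\ell(z)$. The smallest face of $P'$ containing $z$
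has a vertex with $\ell\le\ell(z)$, which is some $z^T$. So the edges of
$E'$ that are tight at $z$ all belong to $T$. Since $E'$ can be chosen to
contain any two given edges, no two tight edges at $z$ cross.

Conversely, near each $z^T$ the set $P$ coincides with the non-negative
orthant in the coordinates $(x_a)_{a\in T}$. So every subset of $T$ is the
set of tight edges at some point, and $z^T$ is a simple vertex. By (F1),
these subsets are all the non-crossing sets of edges.
\end{proof}

\end{document}
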